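\documentclass[english,12pt]{smfart}
\usepackage{amssymb}
\usepackage{amsfonts}

\swapnumbers

\def\ac{{\rm ac}}
\def\pr{{\rm pr}}
\def\ord{{\rm ord}}
\def\supp{{\rm supp}}
\def\GM{{\mathbf G}_m}
\def\AA{{\mathbf A}}
\def\LL{{\mathbf L}}
\def\NN{{\mathbf N}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\ff{{\mathbf f}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\ext{\mathop{\boxtimes}\limits}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}

\numberwithin{equation}{subsection}

\begin{document}

\title[Nearby cycles and reparametrization]{Nearby cycles,
non-degenerate polynomials and reparametrization of jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
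\maketitle

\section{Introduction}
Fix a field $k$ of characteristic zero and functions
$f_j : X_j \to \AA^1_k$, $1 \leq j \leq p$, on smooth $k$-varieties.
Together they give a morphism $\ff$ from $X = \prod_j X_j$ to $\AA^p_k$,
whose fiber over the origin is written $X_0(\ff)$. For a polynomial $P$ in
$p$ variables which is non-degenerate for its Newton polyhedron $\Gamma$,
Guibert, Loeser and Merle \cite{glm} expressed the restriction to
$X_0(\ff)$ of the motivic nearby cycles of $P(\ff)$ as
\begin{equation}\label{intro}
i^* \cS_{P(\ff)} = \sum_{J \subset \{1, \dots, p\}}
\sum_{\delta \in \Gamma^J}
\Psi_{P_\delta} \bigl(\cS_{\ff_J}^{\sigma(\delta), \ell_\Gamma}\bigr).
\end{equation}
The inner sum is over the compact faces lying in the coordinate hyperplanes
indexed by $J$ and in no others. Each term is a convolution operator applied
to generalized nearby cycles of the functions $f_j$, $j \notin J$. This note
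gives a short proof of (\ref{intro}), Theorem \ref{MT}, under the same
hypotheses and in the same Grothendieck ring.

The proof in \cite{glm} has two stages. The additive extension of nearby
cycles to the whole Grothendieck ring, constructed in \cite{bittner} and
\cite{ivc}, reduces the problem to the open set $f_1 \cdots f_p \neq 0$.
A truncated zeta function is then moved to a log-resolution by the change of
variables formula, and computed on the arc spaces of weighted deformations
to the normal cones of the strata, using Lemmas 5.12--5.14 of \cite{ivc}.

We need neither stage, and we stay on the jet spaces of $X$. There are two
observations. First, since the variables are separated, the substitution
$t \mapsto t + s t^{m+1}$ can be made in a single component of a jet
$\varphi$. By non-degeneracy it translates a prescribed coefficient of
$P(\ff(\varphi))$ and leaves the earlier ones alone. This explicit
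trivialization replaces the resolution and the deformation. Second, the sum
over $J$ is already visible on $n$-jets, $J$ being the set of indices for
which $f_j(\varphi)$ is zero modulo $t^{n+1}$. This replaces the additivity
theorem. What remains is to compute the Euler characteristics of two cones.
The only theorem of motivic integration we use is the rationality of the
zeta function of a single function, without which (\ref{intro}) cannot be
stated.

The closest precedent for the method is Looijenga's treatment
\cite[\S\S 5 and 7]{looi} of the motivic Thom-Sebastiani theorem of Denef
and Loeser \cite{ts}, \cite{barc}, that is, of the case $P = y_1 + y_2$.
The idea of exploiting invariance under automorphisms of the formal disc is
taken from there. Sorting jets by their orders and by the faces of $\Gamma$
is the method of Guibert \cite{guibert}, who treated coordinate functions.
The use of Euler characteristics of cones, and their vanishing for half-open
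cones, follows \cite[2.9--2.10]{ivc}. Other approaches are known for special
$P$: see \cite{le} for $y_1 + y_2$ by model theory, and \cite{ds} for
$y_1 + y_2$ and $y_1 y_2$ at the level of motivic sheaves. Raibaut
\cite{raibaut} has adapted the argument of \cite{glm} to Milnor fibers at
infinity.

\section{Preliminaries}

\subsection{Grothendieck rings}\label{rings}
Varieties are reduced, separated and of finite type over $k$, and locally
closed subsets carry their reduced structure. Group actions are assumed to
be good, meaning that each orbit lies in an affine open set.

Let $S$ be a variety and $K$ a finite set. We use the ring
$\cM_{S \times \GM^K}^{\GM^K}$ of \cite[\S 2]{ivc}, but only as a module
over $R := \ZZ[\LL, \LL^{-1}]$. A generator is the class $[A]$ of a variety
$A$ with a $\GM^K$-action, an invariant morphism to $S$, and units $y_j$,
$j \in K$, such that $y_j(\lambda x) = \lambda_j^{n_j} y_j(x)$ for some
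integers $n_j > 0$. The relations are:
\begin{enumerate}
\item[(R1)] $[A] = [A'] + [A \setminus A']$ if $A'$ is closed and stable in
$A$;
\item[(R2)] $[A'] = \LL^r [A]$ if $A' \to A$ is an equivariant affine bundle
of rank $r$ over $S \times \GM^K$, the action being affine on the fibers;
\item[(R3)] $[A]$ is unchanged if the action is composed with
$(\lambda_j) \mapsto (\lambda_j^{m_j})$, where all $m_j > 0$.
\end{enumerate}
For $K = \emptyset$ this is the usual ring $\cM_S$. When $|K| = 1$ we write
$[A, g]$ to specify the unit $g$. Cartesian product induces an $R$-bilinear
external product $\boxtimes$.

The following lemma says that certain choices of action are immaterial. It
is implicit in the notation $\Psi_{P_\delta}$, since $P_\delta$ is in
general homogeneous for many weights. Related statements for subvarieties of
tori appear in \cite{ku}.

\begin{lem}\label{torus}
Let a split torus $H$ act on a variety $V$, let $V \to S$ be an invariant
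morphism, and let $g$ be a unit on $V$ with $g(hx) = \omega(h) g(x)$ for a
character $\omega$. Let $\GM$ act through a one-parameter subgroup $\rho$ of
$H$ with $\langle \omega, \rho \rangle > 0$. Then the class $[V, g]$ in
$\cM_{S \times \GM}^{\GM}$ does not depend on $\rho$.
\end{lem}

\begin{proof}
By (R1) and noetherian induction we may replace $V$ by a non-empty
$H$-stable open subset. A normal variety with a split torus action is
covered by stable affine open subsets \cite{sumihiro}. So we may assume
$V = \Spec B$, with $B$ a domain graded by the characters of $H$. Invert a
finite set of non-zero homogeneous generators of $B$. The degrees that occur
now form a lattice, and each is the degree of a homogeneous unit. Choose
homogeneous units $x_1, \dots, x_r$ whose degrees form a basis of this
lattice, with $\omega = e \deg x_1$ and $e > 0$. Then
$B = B_0[x_1^{\pm 1}, \dots, x_r^{\pm 1}]$, $g = g_0 x_1^e$ with
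$g_0 \in B_0^\times$, and $V \to S$ factors through $\Spec B_0$. Applying
(R1) and (R2) to the coordinates $x_2, \dots, x_r$ gives
\[
[V, g] = (\LL - 1)^{r-1} \, [\Spec B_0[x_1^{\pm 1}], \, g_0 x_1^e].
\]
On the right, $\rho$ enters only through the weight of $x_1$. This weight is
positive, so by (R3) it may be replaced by $1$.
\end{proof}

\subsection{Rational series}\label{series}
For an $R$-module $M$, let $M[[T]]_{\rm sr}$ be the set of finite sums of
series
\begin{equation}\label{elem}
\mu \prod_{i \in I} \frac{\LL^{e_i} T^{N_i}}{1 - \LL^{e_i} T^{N_i}},
\qquad \mu \in M, \quad e_i \in \ZZ, \quad N_i \in \NN_{>0},
\end{equation}
with $I$ finite. Taking the constant term of the expansion in $T^{-1}$
defines a map $\lim_{T \to \infty} : M[[T]]_{\rm sr} \to M$. It sends
(\ref{elem}) to $(-1)^{|I|} \mu$ and commutes with $R$-linear maps. We call
a sequence $(u(n))_{n \geq 1}$ in $M$ \emph{rational} if its generating
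series lies in $M[[T]]_{\rm sr}$, and we then put
\[
u(0) := - \lim_{T \to \infty} \sum_{n \geq 1} u(n) T^n .
\]
A constant sequence $\mu$ is rational, with value $\mu$ at $0$. The partial
sums $u(1) + \dots + u(n)$ of a rational sequence form a rational sequence
with value $0$ at $0$, because the generating series gets multiplied by
$1 + \frac{T}{1-T}$.

A \emph{cone} will be a subset of $\RR_{>0}^q$ defined by finitely many
homogeneous integral linear inequalities, strict or not. Sums over a cone
are taken over its integral points. We write $\chi$ for the Euler
characteristic with compact supports. It is additive, and equals $(-1)^r$ on
a non-empty relatively open convex polyhedron of dimension $r$; hence it
vanishes on a half-open interval. If all fibers of a semi-algebraic map
$C' \to C$ have Euler characteristic $c$, then $\chi(C') = c \, \chi(C)$
\cite[Chapter 4]{vdd}.

The next lemma is a several-variable form of the statement on Hadamard
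products used in \cite{ts} and \cite[\S 7]{looi}, which corresponds to the
cone $a_1 = a_2$. Its first step is the computation in \cite[2.9]{ivc}.

\begin{lem}\label{cone}
Let $u_1, \dots, u_q$ be rational sequences in $R$-modules
$M_1, \dots, M_q$, and let $M = M_1 \otimes_R \dots \otimes_R M_q$. Let $C$
be a cone in $\RR_{>0}^q$, and let $\nu$ and $\ell$ be integral linear
forms, with $\ell > 0$ on $\bar C \setminus \{0\}$. Then
\[
\sum_{a \in C} u_1(a_1) \otimes \dots \otimes u_q(a_q) \,
\LL^{\nu(a)} T^{\ell(a)}
\]
lies in $M[[T]]_{\rm sr}$ and has limit
$\chi(C) \, u_1(0) \otimes \dots \otimes u_q(0)$.
\end{lem}

\begin{proof}
Suppose first that each $u_j$ is the constant sequence $1$ in $R$. Every
rational fan has a regular subdivision \cite[2.6]{fulton}, so $C$ is a
finite disjoint union of sets $\RR_{>0} v_1 + \dots + \RR_{>0} v_r$, with
$v_1, \dots, v_r$ part of a basis of $\ZZ^q$. Such a set contributes a
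series (\ref{elem}) with $\mu = 1$ and $r$ factors. The limit $(-1)^r$ is
its Euler characteristic, which proves this case.

In general, by multilinearity, we may assume that the generating series of
$u_j$ is (\ref{elem}) with $\mu = \mu_j$ and $I = I_j \neq \emptyset$. Then
$u_j(0) = (-1)^{|I_j| - 1} \mu_j$. Let $I$ now be the disjoint union of the
$I_j$, and define $N : \RR_{>0}^I \to \RR_{>0}^q$ by
$N(x)_j = \sum_{i \in I_j} N_i x_i$. Our series is
\[
\mu_1 \otimes \dots \otimes \mu_q \sum_{x \in N^{-1}(C)}
\LL^{\nu(N(x)) + \sum e_i x_i} \, T^{\ell(N(x))},
\]
and the first case applies to the last sum. The fibers of $N$ are products
of open simplices, of total dimension $|I| - q$. Hence
$\chi(N^{-1}(C)) = (-1)^{|I| - q} \chi(C)$, as required.
\end{proof}

\subsection{Jets and nearby cycles}\label{jets}
Let $X$ be smooth of pure dimension $d$, and let $\cL_n(X)$ be the variety
of jets $\varphi(t)$ on $X$ modulo $t^{n+1}$. The group $\GM$ acts by
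rescaling, $(\lambda \cdot \varphi)(t) = \varphi(\lambda t)$. The truncation
$\cL_{n+1}(X) \to \cL_n(X)$ is an affine bundle of rank $d$, and the action
is affine on its fibers. For a function $g$ on $X$ with zero locus $X_0(g)$,
and for $n \geq 1$, put
\begin{align*}
\cX_n(g) &:= \{\varphi \in \cL_n(X) \mid \ord_t\, g(\varphi) = n\}, \\
z_g(n) &:= \LL^{-nd} \, [\cX_n(g), \ac (g)]
\ \in \cM_{X_0(g) \times \GM}^{\GM}.
\end{align*}
Here $\ac(g)(\varphi)$ is the first non-zero coefficient of $g(\varphi)$,
and the morphism to $X_0(g)$ is $\varphi \mapsto \varphi(0)$. By a theorem
of Denef and Loeser (\cite{motivic}, \cite{barc}; see \cite[\S 3]{ivc} for
this form), \emph{the sequence $z_g$ is rational}. Its generating series is
the motivic zeta function $Z_g(T)$, and the motivic nearby cycles of $g$ are
by definition $\cS_g := z_g(0)$.

We shall also meet the classes, without group action,
\[
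b_g(n) := \LL^{-nd} \, [\{\varphi \in \cL_n(X) \mid g(\varphi) = 0\}]
\ \in \cM_{X_0(g)} .
\]
Sorting the jets with origin in $X_0(g)$ by the order of $g$ gives
$b_g(n) = 1 - \bar z_g(1) - \dots - \bar z_g(n)$, where the bar forgets the
action and the unit. So, by \ref{series}, $b_g$ is rational and
\begin{equation}\label{b0}
b_g(0) = 1.
\end{equation}

\subsection{}\label{family}
From now on $f_j$ is a function on a smooth variety $X_j$ of pure dimension
$d_j$, for $1 \leq j \leq p$. We put $X = \prod_j X_j$, $d = \sum_j d_j$ and
$S = X_0(\ff) = \prod_j X_0(f_j)$. For $J \subset \{1, \dots, p\}$,
\emph{the letter $K$ will denote the complement of $J$}. Let $\ff_J$ be the
family $(f_j)_{j \in K}$ on
$\prod_{j \in J} X_0(f_j) \times \prod_{j \in K} X_j$. The first factor,
which may be singular, is a space of parameters.

For $a \in \NN_{>0}^K$, put $|a| = \sum_j a_j$ and
\[
\cX_a(\ff_J) := \prod_{j \in J} X_0(f_j) \times \prod_{j \in K}
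\{\varphi_j \in \cL_{|a|}(X_j) \mid \ord_t\, f_j(\varphi_j) = a_j\}.
\]
With the units $y_j = \ac(f_j)$, and with $\GM^K$ rescaling the $\varphi_j$
separately, this variety has a class in $\cM_{S \times \GM^K}^{\GM^K}$. For
a cone $C \subset \RR_{>0}^K$ and a form $\ell$ as in Lemma \ref{cone}, the
generalized nearby cycles of \cite[2.8--2.9]{glm} are
\begin{equation}\label{defSC}
\cS_{\ff_J}^{C, \ell} := \lim_{T \to \infty} \sum_{a \in C}
[\cX_a(\ff_J)] \, \LL^{-|a| \sum_{j \in K} d_j} \, T^{\ell(a)} .
\end{equation}
By (R2), the coefficient indexed by $a$ is the external product of the
$z_{f_j}(a_j)$, $j \in K$, and of the elements $1 \in \cM_{X_0(f_j)}$,
$j \in J$. So Lemma \ref{cone} shows that the limit exists and that
\begin{equation}\label{SC}
\cS_{\ff_J}^{C, \ell} = \chi(C) \, \Pi_J, \qquad \text{where} \quad
\Pi_J := \Bigl(\ext_{j \in J} 1\Bigr) \boxtimes
\Bigl(\ext_{j \in K} \cS_{f_j}\Bigr).
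\end{equation}

\section{The composition formula}

\subsection{The convolution $\Psi_Q$}\label{conv}
Let $Q$ be a polynomial in the $y_j$, $j \in K$, which is homogeneous for
some positive integral weights and defines a smooth function on $\GM^K$. Let
$A$ be a generator of $\cM_{S \times \GM^K}^{\GM^K}$, with exponents $n_j$
as in \ref{rings}, and view $Q$ as a function on $A$. The $\rho \in \ZZ^K$
such that $Q$ is homogeneous for the weights $(n_j \rho_j)$ are the
one-parameter subgroups of a subtorus $H$ of $\GM^K$. Let $\GM$ act on $A$
through such a $\rho$ for which $Q$ has positive degree, and put
\[
\Psi_Q^{=}(A) := [A \setminus Q^{-1}(0), \, Q], \qquad
\Psi_Q^{>}(A) := [Q^{-1}(0) \times \GM, \, \pr_2],
\]
with any positive weight on the last factor $\GM$. By Lemma \ref{torus},
applied to $H$ and to $H \times \GM$, these classes do not depend on the
choices. They therefore respect (R1)--(R3) and define $R$-linear maps
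$\cM_{S \times \GM^K}^{\GM^K} \to \cM_{S \times \GM}^{\GM}$. The convolution
is
\begin{equation}\label{psi}
\Psi_Q := \Psi_Q^{>} - \Psi_Q^{=} .
\end{equation}

\begin{remark}
Let us check that these definitions give the same terms in (\ref{intro}) as
those of \cite{glm}. There only the diagonal $\GM$-action on $\cX_a(\ff_J)$
is retained in (\ref{defSC}). Since the limit commutes with linear maps, it
is enough to compare the two convolutions on a generator $A$ with a
$\GM$-action $\rho$ as in \ref{conv}.

The operator of \cite[3.1]{glm} is additive. On a smooth $A$ of pure
dimension $e$ its value is $\cS_Q(A) - \Psi_Q^{=}(A)$. Here $\cS_Q(A)$ is
the class over $S$ of the nearby cycles of $Q : A \to \AA^1_k$, with $\GM$
acting on jets by $\rho$ and by rescaling simultaneously. Now
$A \to \GM^K$ is smooth, by generic smoothness and equivariance, so $Q$ is
smooth on $A$. Hence the morphism $\cX_n(Q) \to Q^{-1}(0) \times \GM$ given
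by the origin and by $\ac(Q)$ is a tower of $n$ affine bundles of rank
$e - 1$, as in (R2). It follows that
\[
\cS_Q(A) = - \lim_{T \to \infty} \sum_{n \geq 1}
\Psi_Q^{>}(A) \, \LL^{-n} T^n = \Psi_Q^{>}(A).
\]
As every generator has a stable stratification by smooth varieties, the two
operators agree. (Nothing changes if, as in \cite{ivc}, this description of
$\cS_Q(A)$ is imposed only for $A$ smooth and proper over $S \times \GM^K$.
Such $A$ still generate, by equivariant compactification and resolution.)
\end{remark}

\subsection{Composed functions}\label{newton}
Let $P \in k[y_1, \dots, y_p]$, let $\supp(P) \subset \NN^p$ be its set of
exponents, and let $\Gamma$ be the convex hull of
$\supp(P) + \RR_{\geq 0}^p$. For a face $\delta$, the polynomial $P_\delta$
is obtained by keeping the terms of $P$ with exponent in $\delta$. We assume
that $P$ is \emph{non-degenerate}: for each compact face $\delta$, the
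partial derivatives of $P_\delta$ have no common zero in $\GM^p$. This
forces $P(0) = 0$. So $P(\ff)$ vanishes on $S$, and we write $i^*$ for
restriction from $X_0(P(\ff))$ to $S$.

Fix $J$ and view $\RR^K$ as a coordinate subspace of $\RR^p$. Then
$\Gamma \cap \RR^K$ is the Newton polyhedron of the polynomial $P_J$
obtained from $P$ by setting $y_j = 0$ for $j \in J$. Its compact faces are
the compact faces of $\Gamma$ contained in $\RR^K$. Suppose $P_J \neq 0$.
For $a \in \RR_{>0}^K$, the form $\langle a, \cdot \rangle$ attains its
minimum $\ell_\Gamma(a) > 0$ on $\Gamma \cap \RR^K$ along a compact face.
Let $\sigma_J(\delta)$ be the set of $a$ for which this face is $\delta$.
These sets partition $\RR_{>0}^K$, and $\sigma_J(\delta)$ is a relatively
open cone of dimension $|K| - \dim \delta$. Explicitly, fix $\beta$ in
$\supp(P) \cap \delta$. Then $\ell_\Gamma(a) = \langle a, \beta \rangle$ on
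$\sigma_J(\delta)$, and this cone is defined by
\begin{equation}\label{dual}
\langle a, \alpha \rangle = \langle a, \beta \rangle
\ \text{ if } \alpha \in \delta, \qquad
\langle a, \alpha \rangle > \langle a, \beta \rangle
\ \text{ if } \alpha \notin \delta,
\end{equation}
where $\alpha$ runs over $\supp(P) \cap \RR^K$.

Let $\Gamma^J$ be the set of compact faces contained in $\RR^K$ and in no
smaller coordinate subspace. For $\delta \in \Gamma^J$ we write
$\sigma(\delta) := \sigma_J(\delta)$; thus the dual cone is taken in the
space indexed by the members of $\ff_J$. For such a face and any $j \in K$,
some $\alpha$ in $\supp(P) \cap \delta$ has $\alpha_j \geq 1$. Hence
\begin{equation}\label{bound}
a_j \leq \ell_\Gamma(a) \qquad
\text{for } \delta \in \Gamma^J, \ a \in \sigma(\delta), \ j \in K.
\end{equation}
In particular $\ell_\Gamma$ extends to a linear form which is positive on
$\overline{\sigma(\delta)} \setminus \{0\}$, and
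$\cS_{\ff_J}^{\sigma(\delta), \ell_\Gamma}$ is defined.

\begin{theorem}[Guibert, Loeser, Merle]\label{MT}
If $P$ is non-degenerate, then
\[
i^* \cS_{P(\ff)} = \sum_{J \subset \{1, \dots, p\}}
\sum_{\delta \in \Gamma^J}
\Psi_{P_\delta} \bigl(\cS_{\ff_J}^{\sigma(\delta), \ell_\Gamma}\bigr)
\]
in $\cM_{X_0(\ff) \times \GM}^{\GM}$.
\end{theorem}

\begin{proof}
Let $N \geq 1$. The jets $\varphi = (\varphi_1, \dots, \varphi_p)$ in
$\cL_N(X)$ with origin in $S$ are partitioned into the finitely many
varieties
\[
W_N(J, a) := \bigl\{\varphi \bigm| f_j(\varphi_j) = 0 \text{ for } j \in J,
\ \ \ord_t\, f_j(\varphi_j) = a_j \text{ for } j \in K \bigr\},
\]
where $J \subset \{1, \dots, p\}$ and $a \in \{1, \dots, N\}^K$. Equip
$W_N(J, a)$ with the units $y_j = \ac(f_j)$ and with the separate rescalings
of the $\varphi_j$, for $j \in K$. It is a product, so in
$\cM_{S \times \GM^K}^{\GM^K}$ we have
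\begin{equation}\label{w}
w_J(a, N) := \LL^{-Nd} \, [W_N(J, a)]
= \Bigl(\ext_{j \in J} b_{f_j}(N)\Bigr) \boxtimes
\Bigl(\ext_{j \in K} z_{f_j}(a_j)\Bigr).
\end{equation}
On $W_N(J, a)$ we have $P(\ff(\varphi)) = P_J(\ff(\varphi))$. The sets $J$
with $P_J = 0$ thus contribute nothing to the zeta function of $P(\ff)$. The
others are handled by the following lemma.

\begin{lem}\label{key}
Let $W = W_N(J, a)$ with $a \in \sigma_J(\delta)$, and put
$\ell = \ell_\Gamma(a)$. For $1 \leq n \leq N$, let $W^n \subset W$ be the
locus where $\ord_t\, P(\ff(\varphi)) = n$, with $\GM$ acting by rescaling.
Then
\[
[W^n, \ac(P(\ff))] =
\begin{cases}
0 & \text{if } n < \ell, \\
\Psi_{P_\delta}^{=}(W) & \text{if } n = \ell, \\
\LL^{\ell - n} \, \Psi_{P_\delta}^{>}(W) & \text{if } n > \ell.
\end{cases}
\]
\end{lem}

\begin{proof}
On $W$, rescaling the components indexed by $J$ does not change
$P(\ff(\varphi))$. So, by Lemma \ref{torus} with $H = \GM^2$, we may let
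$\GM$ rescale only the components indexed by $K$.

For $\alpha \in \NN^K$, the monomial $\ff(\varphi)^\alpha$ begins with
$y^\alpha t^{\langle a, \alpha \rangle}$. Hence
\[
P(\ff(\varphi)) = P_\delta(y) \, t^\ell + c_1(\varphi) \, t^{\ell + 1}
+ c_2(\varphi) \, t^{\ell + 2} + \cdots \pmod{t^{N+1}},
\]
with $c_m$ regular on $W$. This settles the cases $n \leq \ell$.

Assume $r := n - \ell > 0$. Then $W^n$ lies in the locus $P_\delta(y) = 0$.
By non-degeneracy, we may partition this locus according to the first index
$j \in K$ such that $\partial_j P_\delta(y) \neq 0$. The pieces are locally
closed and $\GM$-stable. Fix one of them, $V$, with its index $j$. It is
enough to prove that
\begin{equation}\label{goal}
[V \times \GM, \pr_2] = \LL^r \, [V \cap W^n, \ac(P(\ff))].
\end{equation}
Since $k$ has characteristic zero, $v := a_j \, y_j \, \partial_j
P_\delta(y)$ is a unit on $V$. It has weight $\ell$.

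Let $1 \leq m \leq r$, and let $\theta(t) = t + s t^{m+1} + O(t^{m+2})$ be a
power series. Write $\varphi^\theta$ for the jet obtained from $\varphi$ by
replacing $\varphi_j(t)$ with $\varphi_j(\theta(t))$ and keeping the other
components. This operation preserves the origin, the orders $a$ and the
leading coefficients $y$, hence also $V$ and $v$. It multiplies
$f_j(\varphi_j)$ by $1 + a_j s t^m + O(t^{m+1})$, and therefore
$\ff(\varphi)^\alpha$ by $1 + \alpha_j a_j s t^m + O(t^{m+1})$. Modulo
$t^{\ell + m + 1}$, only the terms of $P_J$ with exponent in $\delta$ are
affected, and
\begin{equation}\label{shift}
P(\ff(\varphi^\theta)) \equiv P(\ff(\varphi))
+ s \, v(\varphi) \, t^{\ell + m} \pmod{t^{\ell + m + 1}}.
\end{equation}

Put $V_0 = V$, and let $V_m \subset V$ be defined by
$c_1 = \dots = c_m = 0$. Let $\theta_s(t) = t + s t^{m+1}$. Its inverse for
composition is $\theta_s^{-1}(t) = t - s t^{m+1} + O(t^{m+2})$, and has
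coefficients in $\ZZ[s]$. By (\ref{shift}), the morphism
\begin{equation}\label{iso}
V_m \times \AA^1_k \longrightarrow V_{m-1}, \qquad
(\varphi, c) \longmapsto \varphi^{\theta_s}
\quad \text{with } s = c / v(\varphi),
\end{equation}
is an isomorphism: its inverse sends $\psi$ to
$(\psi^{\theta_s^{-1}}, c_m(\psi))$, with $s = c_m(\psi) / v(\psi)$. Since
$\theta_s(\lambda t) = \lambda \, \theta_{\lambda^m s}(t)$, it is
equivariant when $c$ is given weight $\ell + m$.

Applying (R2) to (\ref{iso}) for $m = 1, \dots, r$, we get
\[
[V \times \GM, \pr_2] = \LL^r \, [V_r \times \GM, \pr_2].
\]
On the other hand, (\ref{iso}) for $m = r$ identifies $V_r \times \GM$ with
$V_{r-1} \setminus V_r = V \cap W^n$, and $\pr_2$ with $c_r = \ac(P(\ff))$.
This proves (\ref{goal}).
\end{proof}

We return to the theorem. For a compact face $\delta \subset \RR^K$, and for
$\bullet$ one of the symbols $=$ and $>$, consider the cone
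\[
C_{J, \delta}^{\bullet} := \bigl\{(a, n) \in \sigma_J(\delta) \times
\RR_{>0} \bigm| n \bullet \ell_\Gamma(a), \ \ a_j \leq n
\text{ for all } j \in K \bigr\}.
\]
Summing Lemma \ref{key}, with $N = n$, over $J$, $a$ and $n$ gives
\begin{equation}\label{zeta}
i^* Z_{P(\ff)}(T) = \sum_{J} \sum_{\delta \subset \RR^K}
\sum_{\bullet \in \{=, >\}} \Psi_{P_\delta}^{\bullet}
\Bigl( \sum_{(a, n) \in C_{J, \delta}^{\bullet}}
w_J(a, n) \, \LL^{\ell_\Gamma(a) - n} \, T^n \Bigr).
\end{equation}
Embed $C_{J, \delta}^{\bullet}$ in $\RR_{>0}^{p+1}$ by setting $a_j = n$ for
$j \in J$. As all $a_j \leq n$, the form $n$ is positive on its closure away
from the origin. By (\ref{w}), Lemma \ref{cone} applies to the inner sum,
with the sequences $b_{f_j}$ for $j \in J$, the sequences $z_{f_j}$ for
$j \in K$, and the constant sequence $1$ in the last coordinate. In view of
(\ref{b0}), the limit is $\chi(C_{J, \delta}^{\bullet}) \, \Pi_J$. Therefore
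\begin{equation}\label{limit}
i^* \cS_{P(\ff)} = - \sum_{J} \sum_{\delta \subset \RR^K}
\Bigl( \chi(C_{J, \delta}^{=}) \, \Psi_{P_\delta}^{=}(\Pi_J)
+ \chi(C_{J, \delta}^{>}) \, \Psi_{P_\delta}^{>}(\Pi_J) \Bigr).
\end{equation}

Suppose $\delta \notin \Gamma^J$, so that the $j$-th coordinate vanishes on
$\delta$ for some $j \in K$. Then $a_j$ occurs neither in
$\ell_\Gamma(a) = \langle a, \beta \rangle$ nor in the equalities of
(\ref{dual}). The inequalities of (\ref{dual}) in which it occurs are strict
lower bounds for it, as is $a_j > 0$. So every non-empty fiber of the
projection of $C_{J, \delta}^{\bullet}$ that forgets $a_j$ is a half-open
interval $(c, n]$. Hence $\chi(C_{J, \delta}^{\bullet}) = 0$.

Suppose $\delta \in \Gamma^J$. By (\ref{bound}) the conditions $a_j \leq n$
are redundant, so $C_{J, \delta}^{=} \simeq \sigma(\delta)$ and
$C_{J, \delta}^{>} \simeq \sigma(\delta) \times \RR_{>0}$. By (\ref{psi})
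and (\ref{SC}), the contribution of $(J, \delta)$ to the right-hand side of
(\ref{limit}) is
\[
\chi(\sigma(\delta)) \,
\bigl(\Psi_{P_\delta}^{>} - \Psi_{P_\delta}^{=}\bigr)(\Pi_J)
= \Psi_{P_\delta} \bigl(\cS_{\ff_J}^{\sigma(\delta), \ell_\Gamma}\bigr).
\]
This completes the proof.
\end{proof}

The intermediate result of \cite{glm} was not needed, but it comes out of
the same computation. Let $U \subset X$ be the open set where
$F = f_1 \cdots f_p$ does not vanish. For an integer $\gamma \geq 1$, let
$\cX_n^{\gamma n} \subset \cL_{\gamma n}(X)$ be defined by
$\ord_t\, P(\ff(\varphi)) = n$ and $\ord_t\, F(\varphi) \leq \gamma n$. The
class $\cS_{P(\ff), U}$ of \cite[3.8]{ivc} is, for $\gamma$ large, the value
at $0$ of the sequence
$z^\gamma(n) := \LL^{-\gamma n d} \, [\cX_n^{\gamma n}, \ac(P(\ff))]$.

\begin{theorem}[{cf.\ \cite[3.5]{glm}}]\label{open}
For every $\gamma \geq p$, the sequence $i^* z^\gamma$ is rational, and its
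value at $0$ is
\[
i^* \cS_{P(\ff), U} = \sum_{\delta \in \Gamma^\emptyset}
\Psi_{P_\delta} \bigl(\cS_{\ff}^{\sigma(\delta), \ell_\Gamma}\bigr).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{key} with $N = \gamma n$. Only $J = \emptyset$ occurs, and
$w_\emptyset(a, N)$ does not depend on $N$. So the generating series of
$i^* z^\gamma$ is the part $J = \emptyset$ of (\ref{zeta}), with the
conditions $a_j \leq n$ replaced by $|a| \leq \gamma n$. If
$\delta \in \Gamma^\emptyset$, the new condition is redundant by
(\ref{bound}). If not, the fibers considered above are still half-open
intervals. We conclude as before.
\end{proof}

\begin{example}
By (\ref{SC}), Theorem \ref{MT} can be written in terms of the $\cS_{f_j}$
alone:
\[
i^* \cS_{P(\ff)} = \sum_{J} \sum_{\delta \in \Gamma^J}
(-1)^{p - |J| - \dim \delta} \, \Psi_{P_\delta}(\Pi_J).
\]
For $P = y_1 + y_2$ the compact faces are two vertices and an edge. Since
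$\Psi_{y_j} = - {\rm Id}$ when $K = \{j\}$, we obtain the Thom-Sebastiani
formula
\[
i^* \cS_{f_1 + f_2} = \cS_{f_1} \boxtimes 1 + 1 \boxtimes \cS_{f_2}
- \Psi_{y_1 + y_2}(\cS_{f_1} \boxtimes \cS_{f_2}).
\]
\end{example}

\begin{remark}
Identity (\ref{zeta}) holds before any limit is taken. It expresses the
whole series $i^* Z_{P(\ff)}(T)$ in terms of the coefficients of the series
$Z_{f_j}(T)$, and its proof does not use resolution of singularities, even
through the rationality theorem.
\end{remark}

\end{document}
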